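\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newcommand{\mc}{{\mathbb C}}
\newcommand{\mt}{{\mathbb T}}
\newcommand{\Ca}{\mathcal C}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Zeros of Cauchy transforms on compact sets]{Sharp bounds on zeros of Cauchy transforms on arbitrary compact sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every compact set of positive capacity we determine, up to an absolute factor and with the exact leading term, the best Blaschke type bound for Cauchy transforms of measures of a given norm. This characterizes the sets for which the Blaschke condition always holds.
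\end{abstract}

\maketitle

\section{Introduction}

This paper asks how many zeros the function
\[
1+\Ca\mu(z)=1+\int\frac{d\mu(y)}{z-y}
\]
can have if $\mu$ is a complex measure of given total variation $\|\mu\|$ on a compact set $E\subset\mc$. For the unit circle $E=\mt$, the substitution $w=1/z$ turns these functions into the Cauchy transforms on the unit disk which equal $1$ at the origin. In this notation the main theorem of Hansmann and Katriel \cite{HK} reads
\begin{equation}\label{hk}
\sum_{|z|>1,\ 1+\Ca\mu(z)=0}(|z|-1)\le\|\mu\|.
\end{equation}
Zeros are always counted with multiplicity.

Now let $E$ be any compact set of positive logarithmic capacity, $\Omega$ the unbounded component of $\mc\setminus E$ and $\omega$ the equilibrium measure of $E$. On $\Omega$, the function
\[
g(z)=\int\log|z-y|\,d\omega(y)-\log\capa E,\qquad z\in\mc,
\]
is the Green function with pole at infinity. The Blaschke sum and its best bound are
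\[
n(\mu)=\sum_{z\in\Omega,\ 1+\Ca\mu(z)=0}g(z),\qquad
N(t)=\sup\{n(\mu):\operatorname{supp}\mu\subset E,\ \|\mu\|\le t\}.
\]
With $B(x,r)$ denoting an open disk, we put
\[
D(x)=\sup_{r>0}\frac{\omega(B(x,r))}{r},\qquad
H(t)=p+\inf_{\lambda>0}\Big(\lambda t+\int\log^+\frac D\lambda\,d\omega\Big).
\]
Here $p=\sum_{x\in E\setminus E_0}g(x)$, where $E_0$ is the closure of $\{x\in E:g(x)=0\}$. This term accounts for polar parts of $E$, such as isolated points. It vanishes for every regular set, in particular for every continuum.

Throughout, $c$ and $C$ are positive absolute constants, as are the constants implied by $\lesssim$ and $\asymp$. Our main result is the following.

\begin{thm}\label{main}
For every compact set $E$ of positive capacity and every $t>0$,
\begin{equation}\label{mult}
c\,H(t)\le N(t)\le C\,H(t).
\end{equation}
If these quantities are finite, then also
\begin{equation}\label{add}
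H(t)-\log(1+H(t))-C\le N(t)\le H(t)+C.
\end{equation}
\end{thm}

For example, $N(t)\asymp\log(1+\sqrt t)$ for $E=[-1,1]$. If $p=0$ and $D\le L$ holds $\omega$-a.e., then $H(t)\le\min(Lt,1+\log^+Lt)$, and hence
\[
\sum\big(e^{g(z)}-1\big)\le e^{n(\mu)}-1\le CL\|\mu\|.
\]
Letting $t\to0$ in \eqref{mult} shows that an inequality of this form, the analogue of \eqref{hk}, holds only if $p=0$ and $D\in L^\infty(\omega)$. For regular $E$, all Blaschke sums are finite exactly when $\log^+D\in L^1(\omega)$ (Corollary \ref{char}). This can fail even for a rectifiable Jordan curve.

One would like to sharpen \eqref{add} to $N=H+O(1)$. This is false, and the logarithm in \eqref{add} has the correct order, although we do not determine its best coefficient.

\begin{prop}\label{gap}
There are finite unions of disks $E$ and numbers $t$, with $H(t)$ arbitrarily large, such that $N(t)\le H(t)-c\log H(t)$.
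\end{prop}

For the circle there is an exact answer, which strengthens \eqref{hk}.

\begin{prop}\label{circle}
For $E=\mt$ we have $N(t)=\log(1+t)$, so the zeros in \eqref{hk} satisfy $\prod|z|\le1+\|\mu\|$. Every sequence in $\{|z|>1\}$ with $\prod|z|<\infty$ is the zero sequence for some $\mu$ which gives equality.
\end{prop}

Proposition \ref{circle} is elementary and close to known results: Vinogradov's theorem on division of Cauchy transforms by inner functions (see \cite{CMR}), and the geometric mean inequality of Brevig, Llinares and Seip \cite{BLS}. Bounds for powers of the distance from the zeros to $E$ follow from the work of Hansmann \cite{Ha} and of Favorov and Golinskii \cite{FG}, under geometric assumptions on $E$. The function classes to which Cauchy integrals over rectifiable curves belong were studied by Havin \cite{Hav} and Tumarkin \cite{Tu}. We know of no earlier two-sided estimate, or criterion for the Blaschke condition, for general $E$.

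As in \cite{HK}, the zeros are the eigenvalues of a rank-1 perturbation of a normal operator, so Theorem \ref{main} is also a sharp eigenvalue bound. However, the numerical range argument of \cite{HK} says nothing inside the convex hull of $E$. We use a weak type inequality instead. Put $k_r(z)=\overline z/\max(|z|,r)^2$ and $\Ca_r\mu=k_r*\mu$.

\begin{thm}\label{weak}
Let $\omega$ be any compactly supported probability measure on $\mc$ without atoms, and let
\[
U(x)=\sup_{r>0}\Big(\frac{\omega(B(x,r))}r+|\Ca_r\omega(x)|\Big).
\]
Then for every finitely supported complex measure $\mu$ and every $s>0$,
\[
\omega\{|\Ca\mu|>sU\}\le C\|\mu\|/s.
\]
\end{thm}

Nazarov, Treil and Volberg \cite{NTV} showed, under finiteness assumptions on $U$, that the Cauchy operator maps $L^2(\omega)$ into \emph{some} weighted $L^2$ space. We use their suppressed kernels to obtain the explicit weight $U^{-2}$. For a related problem with Lebesgue measure see \cite{LOP}.

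Theorem \ref{weak} is proved in Section \ref{s2} and Theorem \ref{main} in Section \ref{s3}. The two propositions are proved in the appendix.

\section{The proof of Theorem \ref{weak}}\label{s2}

In this section the norm of a function is that of $L^2(\omega)$, and $1/\infty=0$. We denote by $M$ the centered maximal operator with respect to $\omega$. By the Besicovitch covering theorem it is bounded on $L^2(\omega)$ and of weak type on measures, with absolute constants.

The one deep result we need is the non-homogeneous $T1$ theorem of Nazarov, Treil and Volberg, in the following special case of \cite[Theorem 2.10]{HM}. The weak boundedness assumed there is automatic for antisymmetric kernels.

\begin{thm}\label{t1}
Let $\Lambda(x,r)>0$ be nondecreasing in $r$, with $\omega(B(x,r))\le\Lambda(x,r)$ and $\Lambda(x,2r)\le2\Lambda(x,r)$. Let $K(x,y)=-K(y,x)$ be a bounded kernel such that $|\int K(x,y)\,d\omega(y)|\le A$ and, whenever $|x-x'|\le|x-y|/2$,
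\[
|K(x,y)|\le\frac A{\Lambda(x,|x-y|)},\qquad
|K(x,y)-K(x',y)|\le\frac{A|x-x'|}{|x-y|\,\Lambda(x,|x-y|)}.
\]
Then the operator with kernel $K$ on $L^2(\omega)$ has norm bounded in terms of $A$ only.
\end{thm}

The function $U$ is positive, lower semicontinuous and tends to $0$ at infinity. So the sets $G_\lambda=\{U\le\lambda\}$, $\lambda>0$, are closed and nonempty. Note also that $|\nabla k_r(z)|\lesssim(|z|+r)^{-2}$. We fix $\eps>0$ and, for given $\lambda$, set
\[
\delta(x)=\eps+\tfrac12\dist(x,G_\lambda),\quad
\rho(x,y)=|x-y|+\delta(x),\quad
Rf(x)=\Ca_{\delta(x)}(f\omega)(x).
\]
A point $x'\in G_\lambda$ nearest to $x$ satisfies $|x-x'|\le2\delta(x)$. This gives the first of the following estimates, and the second follows by summing over dyadic annuli:
\begin{equation}\label{growth}
\omega(B(x,r))\le\lambda(r+2\delta(x)),\qquad
\int\frac{\delta(x)|f(y)|}{\rho(x,y)^2}\,d\omega(y)\lesssim\lambda Mf(x).
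\end{equation}

\begin{lemma}\label{l1}
We have $|R1|\lesssim\lambda$ and $\|Rf\|\lesssim\lambda\|f\|$.
\end{lemma}

\begin{proof}
With $x'$ as above, $|k_{\delta(x)}(x-y)-k_{\delta(x)}(x'-y)|\lesssim\delta(x)/\rho^2$ and $|\Ca_{\delta(x)}\omega(x')|\le\lambda$. So \eqref{growth} gives $|R1|\lesssim\lambda$. Next consider the kernel from \cite{NTV},
\[
K(x,y)=\frac{\overline{x-y}}{|x-y|^2+\delta(x)\delta(y)}.
\]
Since $\delta$ is $\frac12$-Lipschitz, the denominator is comparable to $\rho^2$ and its gradient is $O(\rho)$. Hence $|K|\lesssim1/\rho$ and $|\nabla K|\lesssim1/\rho^2$. Treating $|x-y|\le\delta(x)$ and $|x-y|>\delta(x)$ separately, we also find
\[
|K(x,y)-k_{\delta(x)}(x-y)|\lesssim\delta(x)/\rho^2.
\]
Thus $\int K(x,y)f(y)\,d\omega(y)=Rf(x)+O(\lambda Mf(x))$. It remains to apply Theorem \ref{t1} to $K/\lambda$ with $\Lambda(x,r)=\lambda(r+2\delta(x))$.
\end{proof}

The next lemma combines all levels $\lambda$ without any loss.

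\begin{lemma}\label{l2}
The operator $Tf=\Ca_\eps(f\omega)$ satisfies $\|U^{-1}Tf\|\lesssim\|f\|$.
\end{lemma}

\begin{proof}
On $G_\lambda$ we have $Tf=Rf$, and $T$ is antisymmetric for the pairing $\int fh\,d\omega$. So Lemma \ref{l1} yields
\begin{equation}\label{restr}
\|1_{G_\lambda}T\|=\|T1_{G_\lambda}\|\lesssim\lambda.
\end{equation}
Let $X_j=\{2^{j-1}<U\le2^j\}$, $j\in\mathbb Z$. Take $\phi_j\in L^2(\omega)$ vanishing off $X_j$, only finitely many of them nonzero, and put
\[
a_j=\|\phi_j\|,\qquad a^2=\sum a_j^2,\qquad F_j=2^{-j}T\phi_j,\qquad F=\sum F_j.
\]
By duality it suffices to show that $\|F\|\lesssim a$. By \eqref{restr},
\begin{equation}\label{fj}
\|F_j\|\lesssim a_j,\qquad\|1_{X_k}F_j\|\lesssim2^{k-j}a_j.
\end{equation}

We claim that the commutator
\[
W_j(x)=(T\overline{F_j}-\overline{F_j}\,T1)(x)=\int k_\eps(x-y)\,\overline{F_j(y)-F_j(x)}\,d\omega(y)
\]
satisfies $\|W_j\|\lesssim2^ja_j$. Take $\lambda=2^j$. Replacing $k_\eps$ by $k_{\delta(x)}$ produces $R\overline{F_j}-\overline{F_j}\,R1$, whose norm is $\lesssim2^ja_j$ by Lemma \ref{l1}. The two kernels are bounded by $1/|x-y|$ and agree for $y\notin B=B(x,\delta(x))$. So the error at $x$ is at most $2\omega(B)$ times the Lipschitz constant of $F_j$ on $B$. For $w\in B$ and $y\in G_\lambda$ we have $\delta(x)\le\eps+|x-y|/2$, hence $\rho(x,y)\le3|w-y|+4\eps$, and therefore
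\[
|\nabla F_j(w)|\lesssim2^{-j}\int\frac{|\phi_j(y)|}{\rho(x,y)^2}\,d\omega(y).
\]
By \eqref{growth} the error is $\lesssim2^jM\phi_j(x)$, which proves the claim.

By antisymmetry, $\int F_k\overline{F_j}\,d\omega=-2^{-k}\int\phi_k(W_j+\overline{F_j}\,T1)\,d\omega$, and $|T1|\le2^k$ on $X_k$. Using the claim and then \eqref{fj}, we get
\begin{align*}
\Big|\sum_{j<k}\int F_k\overline{F_j}\,d\omega\Big|
&\le C\sum_{j<k}2^{j-k}a_ja_k+a_k\Big\|1_{X_k}\Big(F-\sum_{j\ge k}F_j\Big)\Big\|\\
&\le C\sum_j2^{-|j-k|}a_ja_k+a_k\|1_{X_k}F\|
\end{align*}
for each $k$. The $X_k$ are disjoint, so summation gives $\|F\|^2\le Ca^2+2a\|F\|$.
\end{proof}

We finish with a variant of Tolsa's Calder\'on--Zygmund decomposition \cite{To}. By homogeneity we may take $s=2$, and then assume $\|\mu\|<1$. Let $\mu$ have the masses $m_i\ne0$ at the points $x_i$. Let $r_i$ be the largest $r$ with
\[
|\mu|(B(x_i,r))\ge\omega(B(x_i,3r)).
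\]
It exists because this inequality holds for small $r$, fails for large $r$, and both sides are left continuous. By the finite Vitali lemma, $V=\bigcup B(x_i,r_i)$ satisfies $\omega(V)\le\|\mu\|$.

Let $B_i=B(x_i,R_i)$, where $R_i=9^{n_i}r_i$ and $n_i\ge0$ is the least integer for which $\omega(9B_i)\le81\omega(B_i)$. Then
\begin{equation}\label{doub}
0<|\mu|(3B_i)\le81\omega(B_i),\qquad
\omega(9^{-l}B_i)\le81^{-l}\omega(B_i)\quad(0\le l\le n_i).
\end{equation}
Set $f_i=m_i1_{B_i}/\omega(B_i)$ and $f=\sum f_i$. If $B_l$ meets $B_i$ and $R_l\le R_i$, then $x_l\in3B_i$. Hence
\[
\|f\|^2\le2\sum_i\frac{|m_i|}{\omega(B_i)}|\mu|(3B_i)\lesssim\|\mu\|,
\]
and Lemma \ref{l2} gives $\omega\{|Tf|>U\}\lesssim\|\mu\|$.

Let $\sigma=U^{-1}\omega$ and $b_i=m_ik_\eps(\cdot-x_i)-Tf_i$. On a disk $B$ of radius $r$ we have $U\ge\omega(B)/2r$, so $\sigma(B)\le2r$. Outside $2B_i$ we have $|b_i(x)|\lesssim|m_i|R_i|x-x_i|^{-2}$, and thus $\int_{\mc\setminus2B_i}|b_i|\,d\sigma\lesssim|m_i|$. By Lemma \ref{l2},
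\[
\int_{2B_i}|Tf_i|\,d\sigma\lesssim\omega(2B_i)^{1/2}\|f_i\|\lesssim|m_i|.
\]
Finally, by \eqref{doub},
\[
\int_{2B_i\setminus V}\frac{d\sigma(x)}{|x-x_i|}
\le\frac{4R_i}{\omega(2B_i)}\Big(\frac{\omega(2B_i)}{R_i}+\sum_{0\le l<n_i}\frac{81^{-l}\omega(B_i)}{9^{-l-1}R_i}\Big)\lesssim1.
\]
Since $\Ca_\eps\mu-Tf=\sum b_i$, we obtain $\int_{\mc\setminus V}|\Ca_\eps\mu-Tf|\,U^{-1}d\omega\lesssim\|\mu\|$. Altogether $\omega\{|\Ca_\eps\mu|>2U\}\lesssim\|\mu\|$, and Theorem \ref{weak} follows as $\eps\to0$.

\section{Cauchy transforms on compact sets}\label{s3}

From now on $\omega$ is the equilibrium measure of $E$. We use the following facts, see \cite{ST}. The function $g$ is subharmonic and nonnegative, the set $Z=\{g>0\}\setminus\Omega$ is polar, and $\omega$ vanishes on polar sets. If $g(x)=0$, then
\begin{equation}\label{jensen}
\frac1{2\pi}\int_0^{2\pi}g(x+re^{i\theta})\,d\theta=\int_0^r\frac{\omega(B(x,s))}s\,ds\le rD(x).
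\end{equation}
Computing the first Fourier coefficient of $\log|x-y+re^{i\theta}|$ shows that
\[
\Ca_r\omega(x)=\frac1{\pi r}\int_0^{2\pi}g(x+re^{i\theta})e^{-i\theta}\,d\theta.
\]
Hence $U\le3D$ holds $\omega$-a.e. (the Green function is used similarly in \cite{AHM}). So for finitely supported $\mu$, Theorem \ref{weak} gives
\begin{equation}\label{logw}
\int\log^+\frac{|\Ca\mu|}D\,d\omega=\int_1^\infty\omega\{|\Ca\mu|>sD\}\frac{ds}s\lesssim\|\mu\|,
\end{equation}
provided $D<\infty$ a.e. If the support of $\mu$ consists of the points $x_i$, then $1+\Ca\mu(z)=\prod(z-z_i)/(z-x_i)$, and therefore
\begin{equation}\label{count}
\sum g(z_i)=\sum g(x_i)+\int\log|1+\Ca\mu|\,d\omega.
\end{equation}
The left side is at least $n(\mu)$, with equality if no $z_i$ lies in $Z$. We also note that, by the definition of $H$,
\begin{equation}\label{scale}
H(Kt)\le\min\{KH(t),\,H(t)+\log K\},\qquad K\ge1.
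\end{equation}

The lower bounds rest on the following lemma.

\begin{lemma}\label{l3}
Given at most countably many $x_i\in E$ and $m_i>0$ with $\sum m_i\le t$, we have
\[
N(t)\ge p+\int\sup_i\log^+\frac{m_i}{|x-x_i|}\,d\omega(x).
\]
\end{lemma}

\begin{proof}
By monotone convergence we may assume that the $x_i$ are finitely many and distinct, and that $\sum m_i<t$. We can then add any finitely many points of $E\setminus E_0$ with small masses. So it suffices to prove the inequality with $\sum g(x_i)$ in place of $p$.

Let $\mu$ have the masses $\xi_im_i$ at $x_i$, where the $\xi_i$ are independent and uniformly distributed on $\mt$. The image of $Z$ under a rational function is polar, so it meets $\mt$ in a null set. Multiplying all $\xi_i$ by a common phase, we see that almost surely no $z_i$ lies in $Z$. By the mean value inequality, the expectation of $\log|1+\sum\xi_ic_i|$ is at least $0$ and at least $\log|c_i|$ for every $i$. Now take expectations in \eqref{count}.
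\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Upper bounds.} Let $H(t)<\infty$ and $\|\mu\|\le t$. The set $(E\cap\{g=0\})\cup(E\setminus E_0)$ is dense in $E$, so $\mu$ is a weak* limit of finitely supported measures on this set of norm at most $t$. By Hurwitz's theorem we may assume that $\mu$ is such a measure. Then $\sum g(x_i)\le p$. From \eqref{logw} and
\[
\log^+|\Ca\mu|\le\log^+(D/\lambda)+\log^+(\lambda|\Ca\mu|/D)
\]
we obtain
\begin{equation}\label{charac}
\sum g(x_i)+\int\log^+|\Ca\mu|\,d\omega\le H(Ct).
\end{equation}
Together with \eqref{count} this gives $n(\mu)\le H(Ct)+\log2$.

Next, $u(\zeta)=\sum g(x_i)+\int\log|1+\zeta\,\Ca\mu|\,d\omega$ is subharmonic in $\mc$, and nonnegative by \eqref{count}. Its mean over $|\zeta|=2$ is the left side of \eqref{charac} for the measure $2\mu$. Estimating the Poisson kernel, we get $n(\mu)\le u(1)\le3H(2Ct)$. Both upper bounds now follow from \eqref{scale}.

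\emph{Lower bounds.} Since $D$ is bounded below on $E$, there is $\lambda>0$ with
\[
\omega\{D>\lambda\}\le\lambda t\le\omega\{D\ge\lambda\}.
\]
With $J=\int\log^+(D/2\lambda)\,d\omega$ we then have
\begin{equation}\label{hj}
H(t)\le p+J+2\lambda t\le p+J+2.
\end{equation}

Fix $0<\eta<1$. For $k\ge0$, every point of $Y_k=\{x\in E:D(x)>2e^k\lambda\}$ is the center of a disk $B$ of radius $r$ with $\omega(B)>2e^k\lambda r$. On such a disk $D>\lambda$. By Vitali's lemma there are disjoint disks $B_i$ of this kind such that the $5B_i$ cover $Y_k$. Their radii satisfy $\sum r_i\le te^{-k}$. Give their centers the masses $5r_ie^{(1-\eta)(k+1)}$, and do this for all $k$. The total mass is at most $Ct/\eta$, and on $Y_k$ the integrand in Lemma \ref{l3} is at least $(1-\eta)(k+1)$. Hence
\begin{equation}\label{low1}
N(Ct/\eta)\ge p+(1-\eta)J.
\end{equation}

We also claim that
\begin{equation}\label{low2}
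N(5et)\ge\lambda t/8.
\end{equation}
For each $x\in E$ with $D(x)\ge\lambda$ and $g(x)=0$, choose $r$ with $\omega(B(x,r))>\lambda r/2$. Suppose first that all these radii are at most $t$, and pass to a disjoint Vitali family. If $\sum r_i\le t$, Lemma \ref{l3} with masses $5er_i$ gives $N(5et)\ge\omega\{D\ge\lambda\}\ge\lambda t$. Otherwise take a subfamily with $t<\sum r_i\le2t$. The masses $er_i$ then give $N(2et)\ge\sum\omega(B_i)\ge\lambda t/2$.

Now suppose that one of the disks $B(x,r)$ has $r>t$. If $y\in E$, $|w|\le t$ and $y+w\in\Omega$, the function $1-w/(z-y)$ shows that $g(y+w)\le N(t)$. So $g(\cdot+w)\le g+N(t)$ holds $\omega$-a.e. By the domination principle \cite[Theorem II.3.2]{ST}, such an inequality between the potentials of a probability measure and of $\omega$ extends to all of $\mc$. Iterating it, we get $g\le4rN(t)/t$ on $\partial B(x,er)$. By \eqref{jensen}, the mean of $g$ on this circle exceeds $\lambda r/2$. This proves \eqref{low2}.

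For $\eta=1/2$, \eqref{hj}--\eqref{low2} give $N(Ct)\gtrsim H(t)$, and \eqref{mult} follows by \eqref{scale}. Applying \eqref{hj} and \eqref{low1} to $\eta t/C$ instead of $t$, we also get
\[
N(t)\ge(1-\eta)\big(H(t)-\log(C/\eta)-2\big).
\]
The choice $\eta=1/(2+H(t))$ completes the proof of \eqref{add}.
\end{proof}

\begin{cor}\label{char}
The following are equivalent:
\begin{enumerate}
\item[(i)] $n(\mu)<\infty$ for every complex measure $\mu$ on $E$.
\item[(ii)] For every such $\mu$, the function $\Ca\mu$ is in the Nevanlinna class, that is, $\log^+|\Ca\mu|$ has a harmonic majorant in $\Omega\cup\{\infty\}$.
\item[(iii)] $p<\infty$ and $\int\log^+D\,d\omega<\infty$.
\end{enumerate}
\end{cor}

\begin{proof}
Theorem \ref{main} shows that (iii) implies (i). Exhaust $\Omega\cup\{\infty\}$ by smooth domains with harmonic measures $\omega_k$ at infinity. The numbers $T_k=\int\log^+|\Ca\mu|\,d\omega_k$ increase to a limit $T(\mu)$, and (ii) says that it is always finite. By the Poisson--Jensen formula, $n_k(\theta)=\int\log|1+e^{i\theta}\Ca\mu|\,d\omega_k$ increases to $n(e^{i\theta}\mu)$. The function $T_k+\log2-n_k(\theta)$ is nonnegative and has mean $\log2$. By Fatou's lemma its lower limit is finite for some $\theta$, so (i) implies (ii).

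Assume (ii). The functional $T$ is lower semicontinuous, and $T(\mu-\nu)\le T(\mu)+T(\nu)+\log2$. By Baire's theorem it is bounded on some ball $\|\mu\|\le t$. Since $n\le T+\log2$, we get $N(t)<\infty$, and (iii) follows from \eqref{mult}.
\end{proof}

For connected sets the result can be read off from the Riemann map. Let $m$ be normalized Lebesgue measure on $\mt$.

\begin{cor}\label{conf}
Let $E$ be a continuum, let $\psi$ map $\{|w|>1\}$ conformally onto $\Omega$ with $\psi(\infty)=\infty$, and let $\psi^*(\zeta)=\sup_{r>1}|r\psi'(r\zeta)|^{-1}$. Then
\[
N(t)\asymp\inf_{\lambda>0}\Big(\lambda t+\int_\mt\log^+\frac{\psi^*}\lambda\,dm\Big).
\]
\end{cor}

\begin{proof}
It suffices to prove that
\[
m\{\psi^*>\lambda\}\lesssim\omega\{D>c\lambda\},\qquad
\omega\{D>2\lambda\}\lesssim m\{\psi^*>\lambda\}.
\]
Recall that $\omega$ is the image of $m$ under the radial limits of $\psi$, and that $|\nabla g(\psi(w))|=|w\psi'(w)|^{-1}$.

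Let $z\in\Omega$, $|\nabla g(z)|>\lambda$ and $d=\dist(z,E)$. For $x\in E\cap B(z,2d)$, Harnack's inequality, subharmonicity and \eqref{jensen} give $\lambda d\lesssim g(z)\lesssim dD(x)$. By Beurling's projection theorem \cite{GM}, $E\cap B(z,2d)$ has harmonic measure at least $c$ at $z$. So the Poisson integral of the indicator of $\{D\circ\psi>c\lambda\}$ is at least $c$ at $\psi^{-1}(z)$. The weak type of the radial maximal function gives the first estimate.

Write $\omega=\omega_1+\omega_2$, where $\omega_1$ is the image of $m$ restricted to $\{\psi^*\le\lambda\}$. If $\psi^*(\zeta)\le\lambda$ and $\psi(\zeta)$ lies in a disk $B$ of radius $r$, then the image of the ray through $\zeta$ crosses $\partial B$ at a point where $|\nabla g|\le\lambda$. Since $|\nabla\arg\psi^{-1}|=|\nabla g|$, it follows that $\omega_1(B)\le\lambda r$. Thus $D>2\lambda$ implies $M\omega_2>1/2$, and the weak type of $M$ gives the second estimate.
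\end{proof}

\begin{rem}
If $E$ is a rectifiable Jordan curve, then $\psi'(1/w)$ is in the Hardy space $H^1$, so $\sup_r\log^+|\psi'(r\zeta)|$ is integrable. Hence $\log^+\psi^*$ is integrable exactly when the radial maximal function of $\log|\psi'|$ is. By the maximal function characterization of $H^1$ \cite{FS}, the conditions of Corollary \ref{char} hold if and only if $\log\psi'(1/w)\in H^1$. In particular they fail whenever $\Omega$ is not a Smirnov domain.
\end{rem}

\section{Appendix}

\begin{proof}[Proof of Proposition \ref{circle}]
As before, we may assume that $\mu$ has finitely many masses $m_i$ at points $x_i\in\mt$. Following \cite{HK}, let $A=\operatorname{diag}(x_i)$ and $L=A-uv^T$, where $u_iv_i=m_i$ and $|u_i|=|v_i|$. Then $\det(z-L)=(1+\Ca\mu(z))\det(z-A)$. The largest singular value of $L$ is at most $1+\|\mu\|$, and the others are at most $1$. Weyl's inequality between products of eigenvalues and of singular values gives $\prod|z|\le1+\|\mu\|$.

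Conversely, given a nonempty sequence $(z_j)$, let $b$ be the Blaschke product with zeros $1/z_j$ and $b(0)=\beta=\prod|z_j|^{-1}$. By the Herglotz theorem,
\[
\frac{1-b(1/z)}{1+b(1/z)}=\int_\mt\frac{z+\zeta}{z-\zeta}\,d\nu(\zeta),\qquad\nu\ge0,\quad\|\nu\|=\frac{1-\beta}{1+\beta}.
\]
For $d\mu=-(1+\beta^{-1})\zeta\,d\nu$ we get
\[
1+\Ca\mu(z)=(1+\beta^{-1})\frac{b(1/z)}{1+b(1/z)},\qquad 1+\|\mu\|=\beta^{-1}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{gap}]
We screen disks by rings of smaller ones. The resulting measure $\omega$ resembles the weight of Reguera and Thiele \cite{RT}.

\emph{The set.} Let $q$ be a large integer and $\ell_k=(100q)^{-k}$. The origin has generation $0$, and a point $z$ of generation $k<q$ has the $q$ children $z+\ell_k\zeta$, $\zeta^q=1$. To a point $z$ of generation $k\le q$ attach the closed disk with center $z$ and radius $\ell_k/2$. Let $E$ be the union of all these disks, and $X$ the union of those of generation less than $q$.

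The \emph{cluster} $Q$ of $z$ consists of its disk and the disks of all its descendants. It lies in $B(z,1.1\ell_k)$, and the rest of $E$ lies outside $B(z,10\ell_k)$. Let $\mathcal P_k$ be the partition of $E$ into the clusters of generation $k$ and the disks of earlier generations. Arc length $s$ on $\partial E$ satisfies $s(Q)\lesssim\ell_k$. A disk of radius $r\in(\ell_{k+1},\ell_k]$ meets at most one element of $\mathcal P_k$, and $O(r/\ell_{k+1})$ clusters of generation $k+1$. It follows that
\begin{equation}\label{len}
s(B(x,r))\lesssim r\quad\text{for all $x$ and $r$}.
\end{equation}

Surround each cluster or disk $P$ of generation $k$ by the concentric circle of radius $2\ell_k$ or $0.9\ell_k$, respectively. Near this circle, \eqref{jensen} and Harnack's inequality give $g\asymp\omega(P)$, so $|\Ca\omega|=|\nabla g|\lesssim\omega(P)/\ell_k$ on it. By the maximum principle,
\begin{equation}\label{field}
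|\Ca(\omega|_{E\setminus P})|\lesssim\omega(P)/\diam P\quad\text{on }P.
\end{equation}

\emph{Screening.} Let $Q$ be a cluster of generation $k<q$ with central disk $\Delta$. Rescale so that $z=0$ and $\ell_k=1$, and put $v(w)=\log|100(w^q-1)|$. On the circles $|w-\zeta|=\alpha/(100q)$, $\alpha\le2$, we have $|v-\log\alpha|\le0.03$. On $|w|=2$ we have $v\asymp q$. The maximum principle in $B(0,2)$, with the disks for $\alpha=1/2$ removed, gives
\[
qg\lesssim\omega(Q)(v+1).
\]
In $\{1/2<|w|<2\}$, with the disks for $\alpha=2$ removed, it gives
\[
qg\gtrsim\omega(Q)\big(v-1+\log100\cdot\log_2|w|\big).
\]
Thus $g\asymp\omega(Q)/q$ on $|w|=0.9$. Comparing with $\log|2w|$ and scaling back, we find
\begin{equation}\label{screen}
2\pi\frac{d\omega}{ds}=|\nabla g|\asymp\frac{\omega(Q)}{q\ell_k}\lesssim\frac Dq\quad\text{on }\partial\Delta.
\end{equation}
In particular $\omega(\Delta)\ge c\,\omega(Q)/q$, so $\omega(X)\ge1-(1-c/q)^q\ge c_0$ for an absolute $c_0>0$.

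\emph{Cauchy transforms on $X$.} Let $\mu$ be finitely supported on $E$ with $\|\mu\|\le1$. The functions $f_k$, equal to $\mu(P)/\omega(P)$ on $P\in\mathcal P_k$, form a martingale. Let $\tau$ be the first $k$ with $|f_k|>2/c_0$, or $\tau=q$ if there is none, and put $d_k=(f_k-f_{k-1})1_{\{k\le\tau\}}$. Burkholder's identity \cite{Bu},
\[
|f_0|^2+|f_{\tau-1}|^2+\sum_{k<\tau}|d_k|^2=2\operatorname{Re}\overline{f_{\tau-1}}f_\tau-2\operatorname{Re}\sum_k\overline{f_{k-1}}d_k,
\]
shows that $\int\sum_{k<\tau}|d_k|^2d\omega\lesssim1$. Also $\int|d_\tau|\,d\omega\lesssim1$. Hence $\sum_k\int|d_k|\,d\omega\lesssim\sqrt q$. The set $Y=X\cap\{\max_k|f_k|\le2/c_0\}$ has $\omega(Y)\ge c_0/2$.

The sets $S\in\mathcal P_k$ on which $\tau=k$, for $1\le k\le q$, partition $E$. The measures $\beta_S=(\mu-f_\tau\omega)|_S$ have total mass zero, and $\sum\|\beta_S\|\le2$. Taking boundary values from $\Omega$, we have
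\[
\Ca\mu=f_\tau\Ca\omega+\sum_kI_k+\sum_S\Ca\beta_S,
\]
where $I_k=\Ca(d_k\omega|_{E\setminus P})-d_k\,\Ca(\omega|_{E\setminus P})$ on $P\in\mathcal P_k$.

On $Y$ the first term is $O(D/q)$ by \eqref{screen}. By \eqref{len}, a measure $\beta$ of total mass zero on a cluster or disk $P$ satisfies $\int_{E\setminus P}|\Ca\beta|\,ds\lesssim\|\beta\|$. This applies to each $\beta_S$. It also applies to the restrictions of $d_k\omega$ to the clusters of generation $k-1$, which together carry $d_k\omega$. Inside such a cluster, distinct elements of $\mathcal P_k$ are at least $\ell_{k-1}/q$ apart. So \eqref{len} and \eqref{field} give $\int|I_k|\,ds\lesssim\log q\int|d_k|\,d\omega$. By \eqref{screen},
\[
\int_X\Big(\sum_k|I_k|+\sum_S1_{E\setminus S}|\Ca\beta_S|\Big)\frac{d\omega}D\lesssim\frac{\log q}{\sqrt q}.
\]
Each $S$ which meets $Y$ is a single disk. There \eqref{screen} and Kolmogorov's weak type inequality on a circle give $\omega\{x\in S:|\Ca\beta_S|>\eta D\}\lesssim\|\beta_S\|/(q\eta)$ for $\eta>0$. Consequently, for large $q$, we have $|\Ca\mu|\le q^{-1/4}D$ on a set of $\omega$-measure at least $c_0/4$.

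\emph{Conclusion.} On $E$ we have $g=0$ and $D\ge1/3$. So \eqref{count}, \eqref{logw} and the last estimate yield, for large $q$,
\[
n(q\mu)-\int\log(qD)\,d\omega\le\int\log\Big(\frac3q+\frac{|\Ca\mu|}D\Big)d\omega\le-c\log q.
\]
Replacing $\log^+$ by $\log$ in the definition of $H$ shows that $H(q)\ge\int\log(qD)\,d\omega\ge\log(q/3)$. By Hurwitz's theorem we conclude that $N(q)\le H(q)-c\log q$. Finally, $g$ is dominated by the Green function of the exterior of each disk, so $d\omega/ds\lesssim1/\ell_q$. By \eqref{len} we get $D\lesssim1/\ell_q$, and hence $H(q)\lesssim q\log q$. Thus $\log H(q)\lesssim\log q$, and the proposition follows with $t=q$.
\end{proof}

\end{document}
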